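# A short proof of the Shamis–Zeitouni asymptotics for the Curie–Weiss model at complex temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shamis and Zeitouni found the asymptotics of the Curie–Weiss partition function for complex inverse temperature $\beta$ in a small punctured disc around the critical point $\beta=1$. We give a short elementary proof of their theorem. We route the contour of integration through the first zero of $\cosh$. This splits the partition function exactly into two ordinary Laplace integrals, one for each term of the formula. The proof works on an explicit unbounded region that contains $0<|\beta-1|\le 1/2$.

## 1. Introduction

For $\beta\in\mathbb C$ let
$$
Z_N(\beta)=2^{-N}\sum_{\sigma\in\{-1,1\}^N}\exp\Big(\frac{\beta}{2N}\Big(\sum_{j=1}^N\sigma_j\Big)^2\Big),
$$
and for $\beta\neq0$ let
$$
h_\beta(u)=\frac{u^2}{2\beta}-\log\cosh u .
$$
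Square roots are principal unless stated otherwise.

For $\beta$ near $1$, the critical points of $h_\beta$ near the origin are $0$ and a pair $\pm u_\beta$. In Section 2.1 we construct $u_\beta$ for every $\beta$ in the open set
$$
\Omega=\big\{\sqrt v\,\coth\sqrt v:\ |\arg(v+\pi^2/4)|<\pi/4\big\},
$$
and we show that $\Omega$ contains the disc $|\beta-1|\le 1/2$.

**Theorem 1.**

(a) *If $0<\operatorname{Re}\beta\le1$ and $\beta\ne1$, then*
$$
Z_N(\beta)=\frac1{\sqrt{1-\beta}}\big(1+O(1/N)\big).
$$

(b) *If $\beta\in\Omega$, $\operatorname{Re}\beta\ge1$ and $\beta\ne1$, then*
$$
Z_N(\beta)=\frac1{\sqrt{1-\beta}}\big(1+O(1/N)\big)+2\sqrt{\frac{\beta}{\beta-\beta^2+u_\beta^2}}\;e^{-Nh_\beta(u_\beta)}\big(1+O(1/N)\big).
$$
*For real $\beta>1$, either value of $\sqrt{1-\beta}$ may be used.*

*In each part the implied constants are uniform on compact subsets of the stated range. In particular, they are uniform for $\delta\le|\beta-1|\le1/2$, for every $\delta>0$.*

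### Previous work

For $0<|\beta-1|\le c'$, with an unspecified small $c'>0$, this is the main theorem of Shamis and Zeitouni [5, Theorem 1.3]. They used it to locate the zeros of $Z_N$ near $\beta=1$. These Fisher zeros had been studied earlier in the physics literature; see [1, 3]. The later papers of Kabluchko [2] and of Li, Hu and Wang [4] treat a different regime, with real temperature and complex magnetic field. I know of no proof of the theorem other than the original one.

The proof in [5] passes to the variable $u^2$, in which the saddle approaches an endpoint of integration as $\beta\to1$. It applies Levinson's canonical-form theorem for analytic functions of several variables to make the phase quadratic. It then introduces a $\beta$-dependent cutoff, estimates five pieces of contour, and distinguishes three cases according to the position of the saddle.

### What is new

We integrate from $0$ to $i\pi/2$, where $e^{-h_\beta}$ vanishes, and from there through $u_\beta$ to infinity. Both pieces are straight in the variable $u^2$. The first gives the first term in (b), and the second gives the second.

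The key observation is that Euler's product for $\cosh$ makes $\operatorname{Re}h_\beta$ convex along the whole second piece, term by term; see (7). So no canonical form, matching of contours, or case analysis within (b) is needed. The proof uses only Euler's product, basic complex analysis in one variable, and Laplace's method, which we prove in the form needed.

The larger range in Theorem 1 is also new. In Section 4 we recover the other two theorems of [5] from the same Laplace lemma. We do not address the conjecture in [5] on the global phase boundary.

## 2. Preliminaries

### 2.1. The saddle point

Put $\lambda_k=(k-\frac12)^2\pi^2$. Euler's product and its logarithmic derivative give
$$
\cosh\sqrt v=\prod_{k\ge1}\Big(1+\frac v{\lambda_k}\Big),\qquad
T(v):=\frac{\tanh\sqrt v}{\sqrt v}=\sum_{k\ge1}\frac2{v+\lambda_k}.\tag{1}
$$
Let $S=\{v:|\arg(v+\lambda_1)|<\pi/4\}$. For $v\in S$, every $v+\lambda_k$ has argument in $(-\pi/4,\pi/4)$. Hence, on $S$,
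$$
|\arg T|<\pi/4,\qquad \operatorname{Re}T'=-2\sum_k\operatorname{Re}\,(v+\lambda_k)^{-2}<0 .
$$
Since $S$ is convex, every difference quotient of $T$ is an average of $T'$ and so is nonzero. Thus $T$ is injective on $S$. (This is the Noshiro–Warschawski argument.)

It follows that $1/T$ maps $S$ conformally onto $\Omega$, and sends $0$ to $1$. Let $w=w(\beta)$ be the inverse map, and put $u_\beta=\sqrt w$. Since
$$
h_\beta'(u)=u\big(1/\beta-T(u^2)\big),
$$
the critical points with $u^2\in S$ are exactly $0$ and $\pm u_\beta$. For $\beta$ near $1$ they are therefore the ones in [5]. By (1), $\operatorname{Im}w$ and $\operatorname{Im}\beta$ have the same sign.

It remains to check the radius $1/2$, which plays no role in the rest of the proof. The disc $|v|\le r:=1.3^2$ lies in $S$, because $r<\lambda_1/\sqrt2$. On its boundary, the partial fraction expansion of $\coth$ gives
$$
\Big|\frac1{T(v)}-1\Big|=2r\Big|\sum_{k\ge1}\frac1{v+k^2\pi^2}\Big|\ \ge\ \sum_{k\ge1}\frac{2r}{r+k^2\pi^2}=1.3\coth1.3-1>\frac12 .
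$$
Here we took real parts in the sum, and then used $e^{2.6}<14$. By Rouché's theorem, $1/T$ takes every value $\beta$ with $|\beta-1|\le1/2$ in this disc.

### 2.2. Laplace's method

**Lemma 2.** *Let $J\ni0$ be an open interval, and let $g,q:J\to\mathbb C$ be measurable. Suppose that:*

1. *near $0$ we have $g(x)=\exp(-Ax^2/2+Bx^3+O(x^4))$ with $\operatorname{Re}A>0$, and $q(x)=1+Dx+O(x^2)$;*
2. *$|g|\le G$, where $\int_J|q|G<\infty$ and $\sup_{|x|\ge\eta}G(x)<1$ for every $\eta>0$.*

*Then*
$$
\int_J q\,g^N\,dx=\sqrt{\frac{2\pi}{NA}}\,\big(1+O(1/N)\big).
$$
*The estimate is uniform over any family in which $J$ and $G$ are fixed, the expansions in 1 are uniform, and $A$, $B$, $D$, $1/\operatorname{Re}A$ and $\int_J|q|G$ are bounded.*

*Proof.* Put $a=\operatorname{Re}A$, and write $g=e^{-Ax^2/2+\rho(x)}$ near $0$. Fix a small $\eta>0$ such that $|\rho(x)|\le ax^2/4$ for $|x|\le\eta$.

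The integral over $|x|>\eta$ is at most $(\sup_{|x|\ge\eta}G)^{N-1}\int_J|q|G$ in modulus, so it is exponentially small. For $|x|\le\eta$, the inequality $|e^z-1-z|\le|z|^2e^{|z|}$ with $z=N\rho(x)$ gives
$$
q\,g^N=e^{-NAx^2/2}(1+Dx+NBx^3)+O\big((x^2+Nx^4+N^2x^6)\,e^{-Nax^2/4}\big).
$$
The odd terms integrate to zero, and the error integrates to $O(N^{-3/2})$. The Gaussian integrates to $\sqrt{2\pi/(NA)}$, up to an exponentially small error. All these bounds have the stated uniformity. ∎

In Section 3, $\beta$ ranges over a compact set. The functions $g$ and $q$ will be holomorphic in a fixed disc around $x=0$ and jointly continuous in $(x,\beta)$. The expansions in 1 are then uniform, with bounded coefficients, by Cauchy's estimates. We take $q=1$ unless stated otherwise.

## 3. Proof of Theorem 1

By complex conjugation we may assume $\operatorname{Im}\beta\ge0$. To identify square roots, we use that $\sqrt{z_1}\sqrt{z_2}=\sqrt{z_1z_2}$ when $z_1$ and $z_2$ have positive real part.

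Define the entire function
$$
E(u)=e^{-u^2/(2\beta)}\cosh u=e^{-h_\beta(u)}.
$$
For $\operatorname{Re}\beta>0$ we have the Gaussian identity
$$
e^{\beta s^2/(2N)}=\sqrt{\frac N{2\pi\beta}}\int_{\mathbb R}e^{-Nu^2/(2\beta)+su}\,du .
$$
Putting $s=\sum_j\sigma_j$ and averaging over $\sigma$ gives the Hubbard–Stratonovich formula
$$
Z_N(\beta)=\sqrt{\frac{2N}{\pi\beta}}\int_0^\infty E(u)^N\,du.\tag{2}
$$
The function $E$ has Gaussian decay in every closed subsector of $|2\arg u-\arg\beta|<\pi/2$. By Cauchy's theorem, the path in (2) may be replaced by any path from $0$ that tends to infinity with a limiting direction in this sector. The direction $\arg\beta$ is allowed, and so is every direction in $[0,\pi/4)$.

### Part (a)

Write $\beta=b+iR$. Integrating along $u=\beta x$ and using that $E$ is even, we get
$$
Z_N(\beta)=\sqrt{\frac{N\beta}{2\pi}}\int_{\mathbb R}E(\beta x)^N\,dx.\tag{3}
$$
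We apply Lemma 2 to $g(x)=E(\beta x)$. Here $A=\beta(1-\beta)$, and $\operatorname{Re}A=b(1-b)+R^2>0$.

The function $\psi(t)=e^{-t^2/2}\cosh t$ is integrable. It decreases strictly in $|t|$ from $\psi(0)=1$, because $\tanh t<t$ for $t>0$. For $0<b_0\le b\le1$,
$$
|g(x)|\le e^{-bx^2/2}\cosh bx\le\psi(bx)\le\psi(b_0x)=:G(x).
$$
Lemma 2 gives $Z_N(\beta)=\sqrt{\beta/A}\,(1+O(1/N))$, which is (a).

### Part (b)

Put $p=w+\lambda_1$, so that $0\le\arg p<\pi/4$. Consider the ray
$$
v(x)=w+px,\qquad x\ge-1 .
$$
It starts at $-\lambda_1=(i\pi/2)^2$ and passes through $w$. It stays in the closed upper half-plane, and lies in $S$ for $x>-1$.

Let $\gamma$ be the path $u=\sqrt{v(x)}$, with the root taken in the closed first quadrant. It runs from $i\pi/2$ through $u_\beta$ to infinity, with limiting direction $\frac12\arg p$. (For real $\beta$, it runs down to $0$ and then along the real axis.) Thus (2) becomes
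$$
Z_N(\beta)=I_1+I_2,\qquad
I_1=\sqrt{\frac{2N}{\pi\beta}}\int_0^{i\pi/2}E^N\,du,\qquad
I_2=\sqrt{\frac{2N}{\pi\beta}}\int_\gamma E^N\,du.\tag{4}
$$

**The first piece.** Substituting $u=ix$ gives
$$
I_1=i\sqrt{\frac N{2\pi\beta}}\int_{-\pi/2}^{\pi/2}\big(e^{x^2/(2\beta)}\cos x\big)^N\,dx .
$$
Since $|\beta|>1$, the number $A=1-1/\beta$ has positive real part, and
$$
|e^{x^2/(2\beta)}\cos x|\le e^{x^2/2}\cos x=:G(x).
$$
This $G$ decreases strictly in $|x|$ from $G(0)=1$, because $\tan x>x$ on $(0,\pi/2)$. By Lemma 2,
$$
I_1=\frac{i}{\sqrt{\beta-1}}\big(1+O(1/N)\big).\tag{5}
$$
For $\operatorname{Im}\beta>0$ we have $i/\sqrt{\beta-1}=1/\sqrt{1-\beta}$. For real $\beta$ we get one of the two values of $1/\sqrt{1-\beta}$, and conjugating the final formula gives the other.

**The second piece.** By (1), on $S$ we have $E(\sqrt v)=e^{-H(v)}$, where
$$
H(v)=\frac v{2\beta}-\sum_{k\ge1}\log\Big(1+\frac v{\lambda_k}\Big),\qquad H'(w)=0,\qquad H''(v)=\sum_{k\ge1}\frac1{(v+\lambda_k)^2}.
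$$
Put $\varphi(x)=H(v(x))-H(w)$ and $q(x)=\sqrt w/\sqrt{v(x)}$. Then
$$
I_2=\sqrt{\frac{2N}{\pi\beta}}\;\frac{p}{2\sqrt w}\;e^{-Nh_\beta(u_\beta)}\int_{-1}^\infty q(x)\,e^{-N\varphi(x)}\,dx.\tag{6}
$$
Since $v(x)+\lambda_k=(1+x)p+\lambda_k-\lambda_1$, we have, for $x>-1$,
$$
\operatorname{Re}\varphi''(x)=\sum_{k\ge1}\operatorname{Re}\Big(1+x+\frac{\lambda_k-\lambda_1}{p}\Big)^{-2}\ \ge\ \frac1{(1+x)^2}.\tag{7}
$$
Indeed, each number in parentheses has argument in $(-\pi/4,0]$. So every term is positive, and we have kept only the first.

Integrating (7) twice from $\varphi(0)=\varphi'(0)=0$ gives $\operatorname{Re}\varphi(x)\ge x-\log(1+x)$. That is,
$$
|e^{-\varphi(x)}|\le(1+x)e^{-x}=:G(x).
$$
This $G$ is bounded and integrable on $(-1,\infty)$, and it decreases strictly from $G(0)=1$ on both sides of $0$.

On our compact set of $\beta$, both $w/p$ and $p/w$ are bounded. Near $0$ we have $q(x)=(1+px/w)^{-1/2}$. On the whole interval,
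$$
|q(x)|\le|w/p|^{1/2}\,|x+\operatorname{Re}(w/p)|^{-1/2},
$$
so $\int|q|G$ is uniformly bounded. Lemma 2 therefore applies to (6), with $A=\varphi''(0)=p^2H''(w)$ and $\operatorname{Re}A\ge1$. It gives
$$
I_2=\frac{e^{-Nh_\beta(u_\beta)}}{\sqrt\beta\,\sqrt w\,\sqrt{H''(w)}}\big(1+O(1/N)\big).\tag{8}
$$

**The constant.** From $h_\beta(u)=H(u^2)$ and $\tanh u_\beta=u_\beta/\beta$ we get
$$
4\beta wH''(w)=\beta h_\beta''(u_\beta)=\frac{\beta-\beta^2+u_\beta^2}{\beta}.
$$
So (8) is the second term in (b), provided that the product of the three roots in (8) is the principal root of $\beta wH''(w)$.

We have $\arg\beta\in[0,\pi/4)$ and $\arg H''(w)\in(-\pi/2,0]$. We also have $\arg w\in[0,3\pi/4)$, because in the identity
$$
1-\frac1\beta=T(0)-T(w)=w\sum_k\frac2{\lambda_k(w+\lambda_k)}
$$
the left side has positive real part and the sum has argument in $(-\pi/4,0]$. The three arguments therefore add up to a number in $(-\pi,\pi)$, as required.

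Now (4), (5) and (8) prove (b). ∎

**Remark.** To deduce their results on Fisher zeros, Shamis and Zeitouni use one more consequence of Levinson's theorem: $-2h_\beta(u_\beta)$ has a holomorphic square root near $\beta=1$. This is immediate here. The function $w(\beta)=3(\beta-1)+\cdots$ is holomorphic, hence so is $h_\beta(u_\beta)=H(w)$. Its derivative in $\beta$ is $-w/(2\beta^2)$. So $-2h_\beta(u_\beta)=\frac32(\beta-1)^2+\cdots$ has a zero of order exactly two.

## 4. The other two theorems of Shamis and Zeitouni

This section is not needed for Theorem 1. It recovers [5, Theorems 1.1 and 1.2]. As in [5], we use the contour (3) and, for $\beta=b+iR$, the identity
$$
|E(\beta x)|^2=e^{-bx^2}\big(\cosh^2bx-\sin^2Rx\big).\tag{9}
$$
The argument for part (b) below is theirs, shortened by Lemma 2.

**Theorem 3.** *Let $\beta=b+iR$ with $b=1+\epsilon$.*

(a) *If $\epsilon<0$, or if $0<\epsilon\le1/9$ and $6\epsilon\le R^2\le1/(3\epsilon)$, then $Z_N(\beta)\to1/\sqrt{1-\beta}$.*

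(b) *If $R>\pi$ and $b=\frac R{2\pi}\log\frac{1+\pi/R}{1-\pi/R}$, then $|Z_N(\beta)|/Z_N(b)$ converges to a positive constant, and $\lim_{N\to\infty} N^{-1}\log|Z_N(\beta)|>0$.*

The range in (a) contains the range $20\epsilon\le R^2\le\pi^2/(32\epsilon)$ stated in [5].

*Proof of (a).* For $\operatorname{Re}\beta\le b_1$ with $0<b_1<1$, we have $|Z_N(\beta)|\le Z_N(b_1)$, which is bounded by Theorem 1(a). Vitali's theorem therefore extends the convergence from the strip $0<\operatorname{Re}\beta<1$ to the half-plane $\operatorname{Re}\beta<1$.

Now let $\epsilon>0$. Then $\operatorname{Re}(\beta-\beta^2)=R^2-b\epsilon>0$, and $E(\beta x)$ has Gaussian decay. By (3) and Lemma 2 with $G=|g|$, it suffices to show that $|E(\beta x)|<1$ for $x\ne0$.

Let $r_k$ be the coefficient of $x^{2k}$ in $\cosh^2bx$ divided by that in $e^{bx^2}$. Then $r_1=b$ and $r_{k+1}/r_k=2b/(2k+1)$. So $r_k\le2b^2/3<5/6$ for $k\ge2$, and
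$$
e^{bx^2}-\cosh^2bx+\sin^2Rx\ \ge\ bx^2\Big(\frac{x^2}{12}-\epsilon\Big)+\sin^2Rx .
$$
The right side is positive if $x^2>12\epsilon$. If $0<x^2\le12\epsilon$, then $|Rx|\le2$, and so
$$
\sin^2Rx\ge\Big(\frac{\sin2}2\Big)^2R^2x^2\ge\frac65\,\epsilon x^2>b\epsilon x^2 .
$$
The right side is again positive, and (9) gives the claim.

*Proof of (b).* Put $m=\pi/R$. The hypothesis says that $\tanh bm=m$.

Let $M(x)=e^{-bx^2/2}\cosh bx$. The function $(\log M)'=b(\tanh bx-x)$ is strictly concave on $[0,\infty)$ and vanishes at $0$ and $m$. So $M$ has its unique maximum on $[0,\infty)$ at $m$, with $M(m)>1$, and
$$
A_0:=-(\log M)''(m)=b-b^2(1-m^2)>0 .
$$

By (9), $|E(\beta x)|\le M(x)$, with equality at $x=m$. Since $\tanh\beta m=\tanh(bm+i\pi)=m$, the point $m$ is also critical for $E(\beta x)$. Apply Lemma 2 on $(-m,\infty)$ with
$$
g(x)=\frac{E(\beta(m+x))}{E(\beta m)},\qquad G(x)=\frac{M(m+x)}{M(m)},\qquad A=\beta-\beta^2(1-m^2).
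$$
Here $\operatorname{Re}A=A_0+R^2(1-m^2)>0$. By (3) and evenness,
$$
|Z_N(\beta)|=2\,|\beta/A|^{1/2}M(m)^N\big(1+O(1/N)\big).
$$
The same argument with $g=G$ gives $Z_N(b)=2\,(b/A_0)^{1/2}M(m)^N(1+O(1/N))$. Both assertions follow. ∎
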